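\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Real tropicalization and dominant terms of signomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Telek bounded the real tropicalization of a set $\{f_1<0,\dots,f_k<0\}$ in the positive orthant by a chain of three inclusions between cones. We give a short proof of this theorem, for any number of inequalities and arbitrary real exponents. One inclusion follows by perturbing a vector, and the other two by dividing by a monomial and taking a limit. No normal fans, root bounds or non-Archimedean fields are needed. The same limit shows that Telek's inner bound is exact for generic coefficients, which extends his result for $k=1$ to all $k$.
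\end{abstract}

\maketitle

\section{Introduction}

The behavior of a set $S\subseteq\R^n_{>0}$ near infinity and near the coordinate hyperplanes is recorded by its \emph{real tropicalization}, or logarithmic limit set,
\[ \Trop(S):=\lim_{t\to\infty}\Log_t(S), \]
where $\Log_t$ takes the base $t$ logarithm of each coordinate. Such limits were introduced by Bergman \cite{Bergman} for complex varieties, and Alessandrini \cite{Alessandrini} developed their theory for real semi-algebraic sets.

Suppose that $S=\{f_1<0,\dots,f_k<0\}$. A vector $w\in\R^n$ selects from each $f_i$ the terms whose exponent vectors have the largest scalar product with $w$. Call their sum $f_i^w$. The \emph{negative normal cone} $\cN^-_{f_i}$ consists of those $w$ for which $f_i^w$ has a negative coefficient. The \emph{actual negative normal cone} $\Sigma(f_1,\dots,f_k)$ consists of those $w$ for which $f_1^w,\dots,f_k^w$ are negative at a common point. The main theorem of Telek \cite[Theorem 3.3]{Telek} states that
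\begin{equation}\label{Eq_Chain}
\inte\Big(\bigcap_{i=1}^k\cN^-_{f_i}\Big)\subseteq\Sigma(f_1,\dots,f_k)\subseteq\Trop(S)\subseteq\bigcap_{i=1}^k\cN^-_{f_i},
\end{equation}
where the $f_i$ may have real exponents.

For polynomials, and with $\Sigma$ left out, these bounds go back to Allamigeon, Gaubert and Skomra \cite{AGS} and to Jell, Scheiderer and Yu \cite[Proposition 6.12]{JSY}. Both papers work over non-Archimedean fields, and one returns to logarithmic limits through a comparison theorem from o-minimal geometry \cite[Corollary 4.6]{Alessandrini}. Recently, Baldi and Telek \cite{BaldiTelek} used model theory to extend the Fundamental Theorem of \cite{JSY} to a setting that allows real exponents.

The proof of \eqref{Eq_Chain} in \cite{Telek} stays over $\R$, and its effort goes into the first and the last inclusion. The first is deduced from an analysis of the common refinement of the normal fans of the Newton polytopes \cite[Proposition 3.2]{Telek}. For the last, a sequence $w(m)\to w$ is thinned out until it lies in the relative interior of one normal cone. The roots of the functions $t\mapsto f_i(t^{w(m)})$ are then bounded uniformly in $m$ by a generalized Cauchy bound \cite[Lemma 2.3]{Telek}.

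The purpose of this note is a proof of \eqref{Eq_Chain} that needs none of these steps (Theorem \ref{Thm_Main}). The point is that we never have to know which term of $f_i$ is the largest along a sequence. Any one monomial of $f_i^w$ already dominates all the terms outside $f_i^w$ (Lemma \ref{Lemma_Limit}), and this gives both the second and the third inclusion. For the first, it suffices to move $w$ slightly in a direction that breaks all ties between exponent vectors.

The underlying ideas are classical. Discarding dominated monomials is the principle behind Maslov dequantization, see \cite{Viro} and \cite[Section 6]{Alessandrini}, and Lemma \ref{Lemma_Limit} is a real counterpart of the computation of signed valuations in \cite[Section 2]{AGS}. The perturbation $w+\varepsilon u$ is standard for initial forms \cite[Chapters 1 and 2]{Sturmfels}. Solving strict inequalities along a direction that exposes vertices of the right sign is the method of \cite{FOSV}, and \cite{Telek} uses it for the first inclusion as we do. The second inclusion already has a short proof in \cite{Telek}, and we keep the curve used there.

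Our argument also recovers the two cases in which \cite{Telek} determines the real tropicalization of a single inequality, namely maximally sparse signomials and generic coefficients (Corollaries \ref{Cor_Sparse} and \ref{Cor_NB}). Finally, it shows that $\Trop(S)=\Sigma(f_1,\dots,f_k)$ for generic coefficients and every $k$ (Theorem \ref{Thm_Generic}). We are not aware of an earlier proof of this equality for $k\geq2$.

\subsection*{Notation}
For $x\in\R^n_{>0}$, $\mu,v\in\R^n$ and $t>0$, we write $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$ and $t^v=(t^{v_1},\dots,t^{v_n})$, so that $(t^v)^\mu=t^{v\cdot\mu}$. The symbol $\ast$ stands for coordinate-wise multiplication, and $\inte$ for the interior in $\R^n$.

\section{Dominant terms of a signomial}

A \emph{signomial} is a function $f(x)=\sum_{\mu\in\sigma(f)}c_\mu x^\mu$ on $\R^n_{>0}$, with a non-empty finite \emph{support} $\sigma(f)\subseteq\R^n$ and non-zero real coefficients $c_\mu$. (If some $f_i$ is identically zero, then all sets in \eqref{Eq_Chain} are empty.) The convex hull of $\sigma(f)$ is the \emph{Newton polytope} $\NP(f)$.

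For $w\in\R^n$, let $f^w$ be the sum of those terms $c_\mu x^\mu$ of $f$ for which $w\cdot\mu$ is maximal. This is the restriction of $f$ to the face of $\NP(f)$ with outer normal vector $w$, denoted by $f_{|\NP(f)_w}$ in \cite{Telek}. For signomials $f,f_1,\dots,f_k$ we set
\begin{align*}
S(f_1,\dots,f_k)&:=\{x\in\R^n_{>0}\mid f_1(x)<0,\dots,f_k(x)<0\},\\
\cN^-_f&:=\{w\in\R^n\mid f^w\text{ has a negative coefficient}\},\\
\Sigma(f_1,\dots,f_k)&:=\{w\in\R^n\mid S(f_1^w,\dots,f_k^w)\neq\emptyset\}.
\end{align*}

We say that a sequence $x(m)$ in $\R^n_{>0}$ \emph{has direction $w$} if it can be written as
\[ x(m)=t(m)^{w(m)},\qquad\text{where } 1<t(m)\to\infty\ \text{ and }\ w(m)\to w. \]
The following limit is the only auxiliary fact we need.

\begin{lemma}\label{Lemma_Limit}
Let $f$ be a signomial and let $x(m)$ have direction $w$. For every $\mu\in\sigma(f^w)$,
\[ \frac{f(x(m))}{x(m)^\mu}-\frac{f^w(x(m))}{x(m)^\mu}\longrightarrow0. \]
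\end{lemma}

\begin{proof}
The difference is the sum of the terms $c_\nu\,t(m)^{w(m)\cdot(\nu-\mu)}$ with $\nu\in\sigma(f)\setminus\sigma(f^w)$. In each of them the base tends to infinity and the exponent tends to $w\cdot(\nu-\mu)<0$.
\end{proof}

\section{Bounds on the real tropicalization}

In this section we prove \eqref{Eq_Chain} and then discuss when the bounds are attained. The limit $\Trop(S)$ is understood as in \cite[Section 2]{Alessandrini} and \cite{Telek}. Its points are the limits of sequences $\Log_{t(m)}(x(m))$ with $x(m)\in S$ and $1<t(m)\to\infty$, see \cite[Proposition 2.2]{Alessandrini}. In other words,
\[ w\in\Trop(S)\quad\Longleftrightarrow\quad S\text{ contains a sequence with direction }w. \]

\begin{thm}[{\cite[Theorem 3.3]{Telek}}]\label{Thm_Main}
Any signomials $f_1,\dots,f_k$ on $\R^n_{>0}$ satisfy
\[ \inte\Big(\bigcap_{i=1}^k\cN^-_{f_i}\Big)\subseteq\Sigma(f_1,\dots,f_k)\subseteq\Trop\big(S(f_1,\dots,f_k)\big)\subseteq\bigcap_{i=1}^k\cN^-_{f_i}. \]
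\end{thm}

\begin{proof}
\emph{First inclusion.} Let $w$ be an interior point of $\bigcap_i\cN^-_{f_i}$. By avoiding finitely many hyperplanes, choose $u\in\R^n$ such that $\mu\mapsto u\cdot\mu$ is injective on each $\sigma(f_i)$. Let $b_ix^{\beta_i}$ be the term of $f_i^w$ for which $u\cdot\beta_i$ is largest. For any other $\nu\in\sigma(f_i)$, either $w\cdot\nu<w\cdot\beta_i$, or else $w\cdot\nu=w\cdot\beta_i$ and $u\cdot\nu<u\cdot\beta_i$. Hence $f_i^{w+\varepsilon u}=b_ix^{\beta_i}$ for small $\varepsilon>0$. Since also $w+\varepsilon u\in\cN^-_{f_i}$ for small $\varepsilon$, we get $b_i<0$. As $t^{-u\cdot\beta_i}f_i^w(t^u)\to b_i$ for $t\to\infty$, all the $f_i^w$ are negative at $t^u$ for large $t$.

\medskip

\emph{Second inclusion.} Suppose that all the $f_i^w$ are negative at $x\in\R^n_{>0}$. The sequence $x(m):=m^w\ast x=m^{w+\Log_m(x)}$, $m\geq2$, has direction $w$. Fix $i$ and $\mu\in\sigma(f_i^w)$. Passing from $x$ to $x(m)$ multiplies every monomial of $f_i^w$ by the same factor $m^{w\cdot\mu}$, so $f_i^w(x(m))/x(m)^\mu$ is a negative constant. By Lemma \ref{Lemma_Limit}, $f_i(x(m))<0$ for large $m$. Thus a tail of the sequence lies in $S(f_1,\dots,f_k)$.

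\medskip

\emph{Third inclusion.} Let $x(m)\in S(f_1,\dots,f_k)$ have direction $w$, and suppose that some $f_i^w$ has only positive coefficients. If $c_\mu x^\mu$ is one of its terms, then $f_i^w(x(m))/x(m)^\mu\geq c_\mu>0$. By Lemma \ref{Lemma_Limit}, $f_i(x(m))>0$ for large $m$, a contradiction.
\end{proof}

The proof of \eqref{Eq_Chain} is now complete, and the rest of the note concerns equality. A signomial $f$ is \emph{maximally sparse} if every point of $\sigma(f)$ is a vertex of $\NP(f)$.

\begin{cor}[{\cite[Corollary 3.5]{Telek}}]\label{Cor_Sparse}
If $f$ is maximally sparse, then $\Sigma(f)=\Trop(S(f))=\cN^-_f$.
\end{cor}

\begin{proof}
Let $w\in\cN^-_f$ and let $bx^\beta$ be a term of $f^w$ with $b<0$. Since $\beta$ is a vertex, there is $u\in\R^n$ with $f^u=bx^\beta$. Then $f^w(t^u)<0$ for large $t$. Hence $\cN^-_f\subseteq\Sigma(f)$, and Theorem \ref{Thm_Main} gives the claim.
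\end{proof}

A signomial $f$ satisfies the non-boundary condition (NB) of \cite{Telek} if every $f^w$ that is nonnegative on $\R^n_{>0}$ remains nonnegative under all sufficiently small changes of its coefficients.

\begin{cor}[{\cite[Theorem 3.9 and Corollary 3.10]{Telek}}]\label{Cor_NB}
If $f_1,\dots,f_k$ satisfy \textup{(NB)}, then
\[ \Trop\big(S(f_1,\dots,f_k)\big)\subseteq\bigcap_{i=1}^k\Sigma(f_i). \]
For $k=1$ equality holds.
\end{cor}

\begin{proof}
Let $w\notin\Sigma(f_i)$ and $\mu\in\sigma(f_i^w)$. Then $f_i^w$ is nonnegative, so (NB) provides $\delta>0$ with $f_i^w(x)/x^\mu\geq\delta$ for all $x\in\R^n_{>0}$. By Lemma \ref{Lemma_Limit}, $f_i$ is eventually positive along every sequence with direction $w$, so $w\notin\Trop(S(f_1,\dots,f_k))$. For $k=1$, the opposite inclusion is part of Theorem \ref{Thm_Main}.
\end{proof}

To obtain equality for several inequalities, we let the coefficients vary. Fix non-empty finite sets $A_1,\dots,A_k\subseteq\R^n$, and let $N$ be the sum of their cardinalities. We identify a tuple $\mathbf f=(f_1,\dots,f_k)$ such that $\sigma(f_i)=A_i$ with its coefficient vector in $\Omega:=(\R\setminus\{0\})^N$. We write $\mathbf g\prec\mathbf f$ if every coordinate of $\mathbf g$ is strictly smaller than the corresponding coordinate of $\mathbf f$.

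\begin{prop}\label{Prop_Sandwich}
If $\mathbf f,\mathbf g\in\Omega$ and $\mathbf g\prec\mathbf f$, then
\[ \Sigma(\mathbf f)\subseteq\Trop(S(\mathbf f))\subseteq\Sigma(\mathbf g). \]
\end{prop}

\begin{proof}
The left inclusion is in Theorem \ref{Thm_Main}. Let $x(m)\in S(\mathbf f)$ have direction $w$. Fix $i$ and $\mu\in\sigma(f_i^w)=\sigma(g_i^w)$, and let $\delta>0$ be the coefficient of $x^\mu$ in $f_i-g_i$. For large $m$,
\[ g_i^w(x(m))\leq f_i^w(x(m))-\delta\,x(m)^\mu<f_i(x(m))<0, \]
where the middle inequality comes from Lemma \ref{Lemma_Limit}. Taking $m$ large enough for all $i$ shows that $w\in\Sigma(\mathbf g)$.
\end{proof}

\begin{thm}\label{Thm_Generic}
There is an open set $U\subseteq\Omega$, whose complement in $\R^N$ has Lebesgue measure zero, such that
\[ \Trop(S(\mathbf f))=\Sigma(\mathbf f)\qquad\text{for all }\mathbf f\in U. \]
\end{thm}

\begin{proof}
Let $U$ be the set of all $\mathbf f\in\Omega$ for which there are $\mathbf g,\mathbf h\in\Omega$ with $\mathbf g\prec\mathbf f\prec\mathbf h$ and $\Sigma(\mathbf g)=\Sigma(\mathbf h)$. This set is open. For $\mathbf f\in U$, two applications of Proposition \ref{Prop_Sandwich} give
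\[ \Sigma(\mathbf h)\subseteq\Sigma(\mathbf f)\subseteq\Trop(S(\mathbf f))\subseteq\Sigma(\mathbf g)=\Sigma(\mathbf h), \]
which proves the equality.

Call two vectors $w\in\R^n$ equivalent if, for each $i$, they attain their maximum on the same subset of $A_i$. There are finitely many classes, and every $\Sigma(\mathbf f)$ is a union of classes. So $\Sigma$ takes only finitely many values on $\Omega$, say $r$.

Now consider a line in $\R^N$ parallel to $(1,\dots,1)$. If three of its points lie in $\Omega$ and have the same value of $\Sigma$, then the middle one belongs to $U$. The line therefore contains at most $2r$ points of $\Omega\setminus U$, and it contains at most $N$ points outside $\Omega$. By Fubini's theorem, the closed set $\R^N\setminus U$ has measure zero.
\end{proof}

We end with an example showing that, for $k\geq2$, imposing (NB) on each signomial does not suffice for this equality.

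\begin{ex}
Let $f_1=1-x_1$ and $f_2=x_1-a-x_2$ with $a>0$, so that $S=\{1<x_1<a+x_2\}$. Each $f_i^w$ is nonnegative only if all its coefficients are positive, so both signomials satisfy (NB). We have
\[ \cN^-_{f_1}\cap\cN^-_{f_2}=C\cup R,\qquad C:=\{0\leq w_1\leq w_2\},\quad R:=\{w_1=0,\ w_2<0\}. \]
For $w\in C$, both $f_1^w$ and $f_2^w$ are negative at $(2,3)$. For $w\in R$, we have $f_1^w=1-x_1$ and $f_2^w=x_1-a$. Hence $\Sigma(f_1,f_2)$ equals $C\cup R$ if $a>1$, and it equals $C$ if $a\leq1$.

If $a>1$, Theorem \ref{Thm_Main} gives $\Trop(S)=C\cup R$. If $a<1$, then $x_2>1-a$ on $S$, which excludes $R$ and gives $\Trop(S)=C$. If $a=1$ and $w\in R$, then the sequence $(1+\tfrac12m^{w_2},m^{w_2})$ lies in $S$ and has direction $w$, so $\Trop(S)=C\cup R$. Thus $\Trop(S)=\Sigma(f_1,f_2)$ holds exactly when $a\neq1$.
\end{ex}

\end{document}
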